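\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title[Lorentzian Sasaki-Einstein manifolds with prescribed homology]
{Lorentzian Sasaki-Einstein Metrics on Highly Connected Manifolds with Prescribed Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The middle Betti number of a compact Sasakian manifold of dimension $4j-1$ is even. We show that for highly connected manifolds of any fixed dimension $4j-1\geq 7$ this is the only restriction on the integral homology, with at most finitely many exceptions for each torsion group. For every finite abelian group $T$ and every sufficiently large even $k$, the group $\Z^k\oplus T$ is the middle homology of a highly connected manifold carrying negative Sasaki $\eta$-Einstein and Lorentzian Sasaki-Einstein metrics. The manifolds are links of weighted homogeneous complete intersections. The torsion comes from isolated orbifold points, and the Betti number is adjusted by branched covers whose degrees are found with the circle method.
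\end{abstract}
\maketitle

\section{Introduction}

Sasakian geometry shares with K\"ahler geometry the question of how much the structure restricts the topology. A Sasakian structure is called positive, null or negative when its basic first Chern class has the corresponding sign. In the negative case the transverse Aubin-Yau theorem applies, so for a $2$-connected manifold a negative structure always leads to a Sasaki $\eta$-Einstein metric and a Lorentzian Sasaki-Einstein metric \cite{BGM}. The difficulty lies in deciding which manifolds carry such a structure. One expects very few restrictions, but this is hard to prove, since the base orbifolds are of general type and there is no classification to draw on.

Most of what is known concerns dimension five, where Koll\'ar \cite{Ko1} computed the homology from the branch divisor of the base. Boyer and Galicki \cite{BG} asked which Betti numbers and which torsion groups occur for simply connected negative Sasakian $5$-manifolds. Gomez \cite{G1} proved that $\#k\,S^2\times S^3$ is Lorentzian Sasaki-Einstein for every $k$, and families with torsion were found by Gomez \cite{G2} and by Mu\~noz, Sch\"utt and Tralle \cite{MST}.

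In higher dimensions the corresponding class consists of the closed $(n-1)$-connected $(2n+1)$-manifolds, whose homology is determined by the single group $H_n(M,\Z)$. If $n$ is odd and $M$ is Sasakian, the rank of this group is even \cite{Fu,BlG}. We answer the two questions together for every odd $n\geq3$, up to finitely many Betti numbers for each torsion group. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq 3$ be odd and let $T$ be a finite abelian group. There is an integer $k_0=k_0(n,T)$ such that for $k\geq k_0$ the following are equivalent:
\begin{enumerate}
\item[i.)] $k$ is even.
\item[ii.)] There is a closed $(n-1)$-connected Sasakian manifold $M^{2n+1}$ with $H_n(M,\Z)\cong\Z^k\oplus T$.
\item[iii.)] There is a closed $(n-1)$-connected manifold $M^{2n+1}$ with $H_n(M,\Z)\cong\Z^k\oplus T$ which admits negative Sasaki $\eta$-Einstein and Lorentzian Sasaki-Einstein structures.
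\end{enumerate}
In iii.) one can take $M$ to be the link of a weighted homogeneous isolated complete intersection singularity. If $T=0$, the structures can be taken to be regular.
\end{theorem}

For instance, every finite abelian group is the torsion of $H_3$ of a $2$-connected Lorentzian Sasaki-Einstein $7$-manifold. Earlier examples in these dimensions come mostly from hypersurface singularities; see \cite{BGN,BG,G3,CL}. Their torsion is predicted by a formula of Orlik \cite{Or}, proved for sums of chain and cycle polynomials by Hertling and Mase \cite{HM}. That formula allows at most $2^{n+2}$ distinct invariant factors, so it cannot produce all groups in a fixed dimension. The closest result to Theorem \ref{main} is due to Jeong, Kim, Park and Won \cite{JKPW}. They treat $n=3$ and $T=0$ on the positive side, and find Sasaki-Einstein manifolds homeomorphic to $\#k\,S^3\times S^4$ for all even $k$. Theorem \ref{main} does not address small $k$ or even $n$, and we do not compute $k_0$.

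The proof has three parts. We first write down a complete intersection whose link has torsion $T$. We then introduce a branched covering which preserves the orbifold points and the degree of the base, and therefore preserves $T$. Each such covering has $n+1$ free degrees, and after several of them the Betti number is a polynomial in the power sums of these degrees. Finally, we show that this polynomial takes every large even value. The idea of studying complete intersections through the power sums of their degrees goes back at least to Libgober and Wood \cite{LW}.

Section 2 reviews links and computes their homology when the exceptional orbits are isolated. Section 3 contains the two geometric constructions and Section 4 the result on sums of powers. Theorem \ref{main} is proved in Section 5. That section ends with two corollaries, one on homeomorphism types and one on the Betti numbers of projective manifolds.

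\section{Sasakian Geometry and Links of Complete Intersection Singularities}

Throughout, $n\geq3$ is odd and $h=(n+1)/2$. Cohomology has integer coefficients unless others are indicated. The general reference for this section is \cite{BG}.

A Riemannian manifold $(M^{2n+1},g)$ is Sasakian if its metric cone is K\"ahler. It then has a contact form $\eta$, and the foliation defined by the Reeb field is transversely K\"ahler. The structure is quasiregular if all leaves are circles, and regular if they are the orbits of a free circle action. It is $\eta$-Einstein if $Ric_g=\lambda g+\nu\,\eta\otimes\eta$ for constants $\lambda,\nu$. Lorentzian Sasakian metrics are the metrics $g-2\eta\otimes\eta$ with $g$ Sasakian. Our source of Einstein metrics is

\begin{theorem}[\cite{BGM}]\label{AY}
Let $M$ be a compact quasiregular Sasakian manifold whose basic first Chern class is a negative multiple of $[d\eta]_B$. Then $M$ admits a Sasaki $\eta$-Einstein structure with $\lambda<-2$ and a Lorentzian Sasaki-Einstein structure, both with the given Reeb foliation.
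\end{theorem}

Let $\C^*$ act on $\C^N$ with positive integer weights $w_1,\dots,w_N$. Degrees of polynomials always refer to these weights.

\begin{definition}
A \emph{cone} is a subset $Y\subset\C^N$ defined by $N-n-1$ weighted homogeneous polynomials, of positive degrees $d_j$, whose differentials are independent at every point of $Y\setminus\{0\}$. Its \emph{link} is $L=Y\cap S^{2N-1}$. The cone is \emph{pseudofree} if the circle action on $L$ is free outside finitely many orbits, called the exceptional orbits.
\end{definition}

We allow linear terms in the equations, and we allow $Y=\C^{n+1}$. By Hamm \cite{Ha}, $L$ is an $(n-1)$-connected $(2n+1)$-manifold. It bounds the Milnor fiber, which is parallelizable. It also inherits a quasiregular Sasakian structure from the weighted sphere. Put
$$\delta(Y)=\frac{\prod_j d_j}{\prod_i w_i},\qquad
c_Y(t)=\frac{\prod_i(1+w_it)}{\prod_j(1+d_jt)}=\sum_{j\geq0} c_j(Y)t^j\in\Z[[t]].$$
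Suppose that $Y$ is pseudofree. Then $\cZ=L/S^1$ is a projective orbifold of dimension $n$ with isolated orbifold points. Let $e=c_1(\mathcal O(1))$. The Euler and normal sequences and B\'ezout's theorem give
\begin{equation}\label{chern}
c^{orb}(\cZ)=c_Y(e),\qquad \int_{\cZ}e^n=\delta(Y).
\end{equation}
The class $e$ pulls back to a positive multiple of $[d\eta]_B$. Hence Theorem \ref{AY} applies to $L$ as soon as $c_1(Y)<0$.

The next proposition is the analogue of the classical computation of the first homology of a Seifert $3$-manifold; compare also \cite[Section 5]{Ko2}.

\begin{proposition}\label{homology}
Let $Y$ be a pseudofree cone whose exceptional orbits have isotropy groups of orders $r_i$, and let $R$ be the least common multiple of the $r_i$, with $R=1$ if there are none. Suppose that $\delta(Y)=1/R$. Then $H_n(L,\Z)\cong\Z^k\oplus T$, where
\begin{equation}\label{betti}
T=\Big(\bigoplus_i\Z/r_i\Big)\Big/\langle(1,\dots,1)\rangle,\qquad
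k=n+1-\sum_i\Big(1-\frac1{r_i}\Big)-\frac{c_n(Y)}{R}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cB=L\times_{S^1}ES^1$, so that $H^*(\cB,\Q)=H^*(\cZ,\Q)$. We regard $e$ as an element of $H^2(\cB)$. The exceptional orbits give a subspace $\bigsqcup_i B(\Z/r_i)$ of $\cB$, which has no odd cohomology. The cohomology of $\cB$ relative to this subspace is that of $\cZ$ relative to its orbifold points. So there is an exact sequence
\begin{equation}\label{top}
0\longrightarrow\Z\,\omega\longrightarrow H^{2n}(\cB)\longrightarrow\bigoplus_i\Z/r_i\longrightarrow0,
\end{equation}
in which $\int_\cZ\omega=1$ and $e^n$ maps to $(1,\dots,1)$. The class $Re^n$ lies in $\Z\omega$ and has integral $1$, so $Re^n=\omega$. Therefore $H^{2n}(\cB)/\Z e^n\cong T$.

Since $L$ is $(n-1)$-connected, $H^j(\cB)=H^j(\C\PP^\infty)$ for $j<n$, and $H^j(L)=0$ for $n+2\leq j\leq2n$. By the Gysin sequence, multiplication by $e^{n-h}$ is an isomorphism $H^{n+1}(\cB)\to H^{2n}(\cB)$. In particular $e^h$ has infinite order. The Gysin sequence now gives $H^n(\cB)\cong H^n(L)$, which is torsion free, and
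$$0\longrightarrow H^{n+1}(\cB)/\Z e^h\longrightarrow H^{n+1}(L)\longrightarrow H^n(\cB).$$
Thus the torsion of $H^{n+1}(L)\cong H_n(L,\Z)$ is $H^{n+1}(\cB)/\Z e^h\cong T$.

We have also shown that $b_n(\cZ)=k$. By Poincar\'e duality the other Betti numbers of $\cZ$ are those of $\C\PP^n$, so $\chi(\cZ)=n+1-k$. The orbifold Gauss-Bonnet theorem \cite{Sa} and \eqref{chern} give $\chi(\cZ)-\sum_i(1-1/r_i)=c_n(Y)/R$.
\end{proof}

\section{Cones with Prescribed Torsion and Their Branched Covers}

The condition $\delta(Y)=1/R$ is a strong one, since it says that $\cZ$ has the smallest degree compatible with its orbifold points. An ordinary branched cover multiplies the degree and creates new torsion. In this section we construct cones which satisfy the condition and covers which preserve it.

Let $R\geq1$ and let $\theta$ be prime to $R$. We write
$$\theta_0=0,\qquad\theta_1=\theta,\qquad\theta_2=\dots=\theta_n=1.$$
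For a pseudofree cone $Y$, let $E\subset Y\setminus\{0\}$ be the union of the $\C^*$-orbits with nontrivial isotropy, and let $Y^\circ=Y\setminus(E\cup\{0\})$.

\begin{definition}\label{adm}
A pseudofree cone $Y$ is \emph{admissible of type $(R,\theta)$ and height $H$} if the following hold:
\begin{enumerate}
\item[(a)] $R$ is the least common multiple of the isotropy orders, and $\delta(Y)=1/R$.
\item[(b)] For every integer $d\geq H$ the polynomials of degree $d$ have no common zero on $Y^\circ$. If moreover $R\mid d$, they have none on $E$.
\item[(c)] There are weighted homogeneous polynomials $u_1,\dots,u_n$ of degrees at most $H$, with $\deg u_i\equiv\theta_i\pmod R$, whose differentials on $Y$ are independent at each point of $E$.
\end{enumerate}
\end{definition}

Note that a polynomial of degree prime to $R$ vanishes on $E$. The cone $\C^{n+1}$ with all weights $1$ is admissible of type $(1,1)$, and it will be our starting point when $T=0$.

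Suppose now that $T=\Z/m_1\oplus\dots\oplus\Z/m_s$ with $s\geq1$ and $1<m_1\mid m_2\mid\dots\mid m_s$. Put $m_0=1$ and $m=m_{s+1}=n!\,m_s^2$. Choose a prime $\ell$ such that
\begin{equation}\label{ell}
\ell>m+1,\qquad \ell\not\equiv-1\pmod p\quad\text{for every odd prime }p\mid m,
\end{equation}
and set
$$\tau_j=1+\sum_{j<i\leq s}\frac m{m_i}\quad(0\leq j\leq s),\qquad R=\ell m,\qquad\theta=m+\ell\tau_0.$$
Each $\tau_j$ is congruent to $1$ modulo $n!\,m_s$, hence modulo every prime dividing $m$. It follows that $\theta$ is prime to $R$, and that no odd prime dividing $R$ divides $1+\theta$.

\begin{proposition}\label{seed}
There is an admissible cone $Y_0$ of type $(R,\theta)$ which has $s+2$ exceptional orbits, with isotropy orders $\ell,m_1,\dots,m_s,m$, and which satisfies
\begin{equation}\label{cmodR}
c_{Y_0}(t)\equiv(1+\theta t)(1+t)^{n-1}\pmod R.
\end{equation}
The torsion of $H_n$ of its link is $T$.
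\end{proposition}

\begin{proof}
Take variables $x,y$ of weight $R$, a variable $v$ of weight $m$, and variables $z_j$ of weight $\ell m_j\tau_j$ for $0\leq j\leq s$. Put $l_j=y-jx$ for $0\leq j\leq s$, and put $l_{s+1}=x$, $z_{s+1}=1$. Consider
$$G_0=v^\ell-l_0,\qquad G_j=z_{j-1}^{\,m_j/m_{j-1}}-z_jl_j\quad(1\leq j\leq s+1).$$
These are weighted homogeneous. Both $G_0$ and $G_{s+1}$ have degree $R$, and for $1\leq j\leq s$ the degree of $G_j$ is $\ell m_j\tau_{j-1}=\ell m_j\tau_j+R$. Let $S\subset\C^{s+4}$ be their common zero set. At a point of $S\setminus\{0\}$ we have $(x,y)\neq(0,0)$, so at most one $l_j$ vanishes. The isotropy order at the point is the greatest common divisor of the weights of its nonzero coordinates. There are three possibilities.

If no $l_j$ vanishes, then $v,z_0,\dots,z_s$ are nonzero. The Jacobian of the $G_j$ with respect to these variables is triangular and invertible. The isotropy is trivial because $\gcd(m,\ell\tau_0)=1$.

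If $l_0=0$, then $v=0$ and all $z_j$ are nonzero, so the isotropy order is $\ell$. A vector killed by $d(vz_0)$ and all $dG_j$ has $dv=dl_0=0$, and its $z$-components are determined by $dx,dy$.

If $l_j=0$ with $j\geq1$, then $z_0=\dots=z_{j-1}=0$, while $v,z_j,\dots,z_s$ are nonzero. The isotropy order is $m_j$. A vector killed by $d(vz_0)$ and all $dG_i$ has $dz_0=0$. The equations $dG_1=\dots=dG_{j-1}=0$ give successively $dz_1=\dots=dz_{j-1}=0$, and $dG_j=0$ then gives $dl_j=0$. The remaining equations determine $dv,dz_j,\dots,dz_s$ from $dx,dy$.

In the last two cases the $s+3$ forms $d(vz_0),dG_0,\dots,dG_{s+1}$ have a one-dimensional common kernel, so they are independent. Moreover, if $r$ is the isotropy order, exactly $R/r$ points of $S$ lie over the given $(x,y)$. The $R$-th roots of unity therefore permute these points transitively, and $\{l_j=0\}$ is a single $\C^*$-orbit in $S\setminus\{0\}$.

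Now add variables $u_2,\dots,u_n$ of weight $1$ and define
$$Y_0=\{G_j=g_j(u_2,\dots,u_n),\quad0\leq j\leq s+1\},$$
where $g_j$ is a general form of the same degree as $G_j$. The differentials of the equations are independent where some $u_i\neq0$, by Bertini's theorem, and along $S\setminus\{0\}$, by the above. Points with some $u_i\neq0$ have trivial isotropy. So $Y_0$ is a pseudofree cone with the stated exceptional orbits, and (c) holds with $u_1=vz_0$. Condition (b) holds for large $H$, because every large multiple of the isotropy order at a point is the degree of a monomial in the nonzero coordinates of that point. For (a) we compute
$$\delta(Y_0)=\frac{R\prod_{j=1}^{s+1}\ell m_j\tau_{j-1}}{R^2\,m\prod_{j=0}^s\ell m_j\tau_j}=\frac1R.$$

Modulo $R$, the factors of $c_{Y_0}$ coming from $z_j$ and $G_j$ cancel for $1\leq j\leq s$. What remains is $(1+mt)(1+\ell\tau_0t)(1+t)^{n-1}$, which gives \eqref{cmodR}. The last assertion follows from Proposition \ref{homology}, since $(1,1)$ generates $\Z/\ell\oplus\Z/m\cong\Z/R$.
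\end{proof}

The covering below extracts $n+1$ roots at once. The same device underlies the Brieskorn-Hamm complete intersections. Here it is arranged to be totally ramified over the orbifold points.

\begin{proposition}\label{cover}
Let $Y$ be admissible of type $(R,\theta)$ and height $H$, and let $\alpha$ be a prime not dividing $R$. Let $b_0,\dots,b_n\geq2H$ be integers prime to $\alpha$ with $b_i\equiv\theta_i\pmod R$. Then there is an admissible cone $Y'$ of type $(R,\theta)$ and height $2\alpha\max_i b_i$, with the same list of isotropy orders as $Y$, such that
\begin{equation}\label{ccover}
c_{Y'}(t)=c_Y(\alpha t)\prod_{i=0}^n\frac{1+b_it}{1+\alpha b_it}.
\end{equation}
\end{proposition}

\begin{proof}
General polynomials $f_0,\dots,f_n$ of degrees $b_0,\dots,b_n$ have two properties.

First, $f_0$ has no zero on $E$, and $df_1,\dots,df_n$ are independent along $E$. This is a Zariski open condition. It can be met by taking $f_0=g_0$ and $f_i=g_iu_i$, where the $g_i$ have no zero on $E$; such $g_i$ exist by (b). Note that $f_1,\dots,f_n$ vanish on $E$ while $df_0$ is nonzero along the orbits. So $f_0,\dots,f_n$ are local coordinates on $Y$ at points of $E$.

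Second, at each point of $Y^\circ$ the differentials of those $f_i$ which vanish there are independent. This follows from (b) and Bertini's theorem. These differentials kill the orbit direction, so the $n+1$ functions $f_i$ have no common zero on $Y^\circ$.

Multiply all weights and degrees of $Y$ by $\alpha$, take new variables $\zeta_i$ of weight $b_i$, and put
$$Y'=\{(y,\zeta)\in Y\times\C^{n+1}:\ \zeta_i^\alpha=f_i(y),\ 0\leq i\leq n\}.$$
By the two properties $Y'$ is a cone. Formula \eqref{ccover} is immediate. The rescaling divides $\delta$ by $\alpha^{n+1}$, and the new variables and equations multiply it by $\alpha^{n+1}$. Hence $\delta(Y')=\delta(Y)$.

If $y\in Y^\circ$, then some $\zeta_i\neq0$, and the isotropy order at $(y,\zeta)$ divides $\gcd(\alpha,b_i)=1$. If $y\in E$ has isotropy order $r$, then only $\zeta_0$ is nonzero, and the isotropy order at $(y,\zeta)$ is $\gcd(\alpha r,b_0)=r$. The $\alpha$ points over $y$ are permuted transitively by the $\alpha$-th roots of unity. Thus exactly one orbit lies over each exceptional orbit of $Y$, and (a) holds. At these points $\zeta_0,\dots,\zeta_n$ are local coordinates, so (c) holds with the functions $\zeta_1,\dots,\zeta_n$.

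It remains to check (b). Let $d\geq2\alpha\max_i b_i$ and let $(y,\zeta)\neq0$ be a point of $Y'$. Choose $i$ with $\zeta_i\neq0$, and choose $0\leq a<\alpha$ with $ab_i\equiv d\pmod\alpha$. Then $d'=(d-ab_i)/\alpha$ is an integer and $d'\geq H$. If $y\in E$ and $R\mid d$, then $i=0$ and $R\mid d'$. So in both cases of (b) there is a polynomial $g$ of degree $d'$ on $Y$ with $g(y)\neq0$. The polynomial $\zeta_i^ag$ has degree $d$ and does not vanish at $(y,\zeta)$.
\end{proof}

We call $Y'$ an \emph{$\alpha$-cover} of $Y$ with degrees $b_i$. By Proposition \ref{homology}, the links of $Y$ and $Y'$ have the same torsion. Observe also that the transformation \eqref{ccover} preserves the congruence \eqref{cmodR} whenever $b_i\equiv\theta_i\pmod R$, regardless of the size of the $b_i$.

\section{Sums of Powers with Congruence Conditions}

The degrees of our covers must lie in prescribed residue classes and intervals. We therefore need a version of the Hilbert-Kamke theorem with such side conditions. The argument is the standard circle method. It is short because we only ask for one residue class of solvable right-hand sides.

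Write $\ee(x)=\exp(2\pi ix)$, and let $\|x\|$ be the distance from $x$ to $\Z$. Put $K=n(n+1)/2$ and $u=2(n^2+n+1)$. For $\ba\in\R^n$ let
$$\psi_{\ba}(y)=a_1y+\dots+a_ny^n,\qquad f(\ba;X)=\sum_{1\leq y\leq X}\ee(\psi_\ba(y)).$$
We use two known estimates.
\begin{enumerate}
\item[(V)] Vinogradov's mean value theorem \cite[Theorem 1.2]{Wo}:
$$\int_{[0,1]^n}|f(\ba;X)|^u\,d\ba=O(X^{u-K}).$$
\item[(W)] Weyl's estimate \cite[Proposition 4.3]{GT}, written in the monomial basis: for each $\varepsilon>0$ there is a $D$ such that $|f(\ba;X)|\geq\varepsilon X$ implies the existence of an integer $1\leq l\leq D$ with $\|la_j\|\leq DX^{-j}$ for all $j$.
\end{enumerate}
For $y=(y_1,\dots,y_U)$ let $\sigma(y)=\big(\sum_\nu y_\nu,\sum_\nu y_\nu^2,\dots,\sum_\nu y_\nu^n\big)$.

\begin{lemma}\label{HK}
Fix integers $U>u$, $q\geq1$ and $\rho_1,\dots,\rho_U$, and real numbers $\lambda_1,\dots,\lambda_U>0$. There exist an integer $Q\geq1$, integers $y_\nu^\circ\equiv\rho_\nu\pmod q$, and a nonempty open set $\Omega\subset\R^n$ contained in $\sigma(\R_{>0}^U)$, with the following property. For all sufficiently large real $P$, every $N\in\sigma(y^\circ)+Q\Z^n$ with $(N_1/P,\dots,N_n/P^n)\in\Omega$ equals $\sigma(y)$ for some integers $y_\nu$ satisfying
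\begin{equation}\label{side}
y_\nu\equiv\rho_\nu\pmod q,\qquad\lambda_\nu P<y_\nu\leq2\lambda_\nu P.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_\nu(\ba)$ be the average of $\ee(\psi_\ba(y_\nu))$ over the integers $y_\nu$ satisfying \eqref{side}. The proportion of the tuples \eqref{side} with $\sigma(y)=N$ is
$$\pi(N)=\int_{(\R/\Z)^n}\prod_\nu g_\nu(\ba)\,\ee(-\ba\cdot N)\,d\ba.$$
The integral in (V) counts solutions of a system of equations, and restricting the variables can only decrease the count. So there is a constant $C$ such that
\begin{equation}\label{mean}
\int|g_\nu|^u\,d\ba\leq CP^{-K}
\end{equation}
for all $\nu$ and all large $P$.

Let $I_\nu(\zeta)$ be the average of $\ee(\psi_\zeta(x))$ over $x\in[\lambda_\nu,2\lambda_\nu]$. For a fixed multiple $Q$ of $q$ and $w\in(\Z/Q)^n$, let $S_\nu(w)$ be the average of $\ee(\psi_w(y)/Q)$ over the classes $y$ modulo $Q$ with $y\equiv\rho_\nu\pmod q$. Splitting the sum into classes modulo $Q$ and passing to Riemann integrals gives
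\begin{equation}\label{major}
g_\nu\big(w/Q+(\zeta_1/P,\dots,\zeta_n/P^n)\big)\longrightarrow S_\nu(w)I_\nu(\zeta)\qquad(P\to\infty),
\end{equation}
uniformly for bounded $\zeta$. Taking $w=0$ and using \eqref{mean}, we get $\int_{\R^n}|I_\nu|^u\leq C$. By H\"older's inequality $I=\prod_\nu I_\nu$ is integrable. Hence the image under $\sigma$ of the uniform probability measure on $\prod_\nu[\lambda_\nu,2\lambda_\nu]$ has the continuous density $J(\xi)=\int I(\zeta)\ee(-\zeta\cdot\xi)\,d\zeta$. Choose $\varepsilon>0$ such that the open set $\Omega=\{J>3\varepsilon\}$ is nonempty. It is contained in $\sigma(\R^U_{>0})$.

The congruence in \eqref{side} can be detected by shifting $a_1$ by multiples of $1/q$, and the interval is a difference of two initial intervals. So (W) gives an integer $D$ with the following property for large $P$: if $|g_U(\ba)|\geq\varepsilon/C$, then $\|la_j\|\leq DP^{-j}$ for some $1\leq l\leq D$ and all $j$. Put $Q=q\,D!$. Choose $\Lambda\geq D$ such that the integral of $|I|$ outside $[-\Lambda,\Lambda]^n$ is less than $\varepsilon$.

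For large $P$ the boxes $|a_j-w_j/Q|\leq\Lambda P^{-j}$, $w\in(\Z/Q)^n$, are disjoint. Outside them $|g_U|<\varepsilon/C$. By \eqref{mean} and H\"older's inequality for $g_1,\dots,g_u$, this region contributes at most $\varepsilon P^{-K}$ in absolute value to $\pi(N)$. By \eqref{major} the boxes contribute
$$P^{-K}\Big(\mathfrak S(N)\int_{[-\Lambda,\Lambda]^n}I(\zeta)\ee(-\zeta\cdot\xi)\,d\zeta+o(1)\Big),\qquad\xi=(N_j/P^j)_j,$$
uniformly in $N$, where $\mathfrak S(N)=\sum_w\ee(-w\cdot N/Q)\prod_\nu S_\nu(w)$. The integral is real, and it exceeds $2\varepsilon$ for $\xi\in\Omega$. By orthogonality, $Q^{-n}\mathfrak S(N)$ is the proportion of the tuples modulo $Q$, with $y_\nu\equiv\rho_\nu\pmod q$, for which $\sigma(y)\equiv N\pmod Q$. There are $Q^n$ classes $N$, so one of them has $\mathfrak S\geq1$, and it has the form $\sigma(y^\circ)+Q\Z^n$. For $N$ in this class with $\xi\in\Omega$ we obtain $P^K\pi(N)\geq\varepsilon-o(1)>0$.
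\end{proof}

\section{Proof of Theorem \ref{main}}

Clearly iii.) implies ii.), and ii.) implies i.) by \cite{Fu,BlG}. We prove that i.) implies iii.).

If $T\neq0$, let $Y_0$, $R$ and $\theta$ be as in Proposition \ref{seed}. If $T=0$, let $Y_0=\C^{n+1}$ and $R=\theta=1$. Any cone $Y$ obtained from $Y_0$ by successive covers has a link with torsion $T$, and this link is regular if $T=0$. Its Betti number is given by \eqref{betti} and is even, so
\begin{equation}\label{parity}
c_n(Y)\equiv c_n(Y_0)\pmod{2R}.
\end{equation}
By \eqref{betti} and Theorem \ref{AY}, it suffices to prove the following statement.

\smallskip
\emph{Every sufficiently negative integer $c\equiv c_n(Y_0)\pmod{2R}$ equals $c_n(Y)$ for some iterated cover $Y$ of $Y_0$ with $c_1(Y)<0$.}
\smallskip

We use two towers of covers. The degrees of the first are supplied by Lemma \ref{HK}, and they sweep out an arithmetic progression of values of $c_n$. The degrees of the second move this progression into the required residue class. All degrees will be comparable to a large parameter $P$, and power series in $t$ are taken modulo $t^{n+1}$.

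\medskip\noindent\textbf{Step 1: the first tower.}
Choose a prime $\alpha\equiv1\pmod{2\cdot n!}$ not dividing $R$, and an integer $A$ with $A(n+1)>u$. We take $A$ successive $\alpha$-covers of $Y_0$, the $j$-th with degrees $a_{0j},\dots,a_{nj}$ satisfying
\begin{equation}\label{aij}
a_{ij}\equiv\theta_i\ (\mathrm{mod}\ R),\qquad a_{ij}\equiv1\ (\mathrm{mod}\ \alpha^j),\qquad(8\alpha)^jP<a_{ij}\leq2(8\alpha)^jP.
\end{equation}
For large $P$ the first cover exists by Proposition \ref{cover}. The $j$-th cover has height at most $\frac12(8\alpha)^{j+1}P$, so the following ones exist too.

Put $y_{ij}=\alpha^{A-j}a_{ij}$ and $N=\sigma(y)$. By \eqref{ccover} the series of the last cover is
$$c_{Y_0}(\alpha^At)\prod_{i,j}\frac{1+y_{ij}t}{1+\alpha y_{ij}t}
=c_{Y_0}(\alpha^At)\exp\Big(\sum_{j=1}^n(-1)^{j-1}(1-\alpha^j)N_j\frac{t^j}j\Big).$$
Call the right-hand side $\Gamma(N;t)$. Its coefficients lie in $\frac1{n!}\Z[N_1,\dots,N_n]$.

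In terms of the $y_{ij}$, the conditions \eqref{aij} have the form \eqref{side} with $q=\alpha^AR$. Let $Q$, $y^\circ$ and $\Omega$ be given by Lemma \ref{HK}, and put
$$N^\circ=\sigma(y^\circ),\qquad\gamma(t)=\Gamma(N^\circ;t)=\sum_j\gamma_jt^j.$$
The product formula shows that $\gamma$ has integer coefficients, and that
\begin{equation}\label{gamma}
\begin{aligned}
\gamma(t)&\equiv(1+\theta t)(1+t)^{n-1}&&\pmod R,\\
\gamma(t)&\equiv(1+t)^{n+1}&&\pmod{2\cdot n!}\quad\text{if }T=0,\\
\gamma_n&\equiv c_n(Y_0)&&\pmod{2R}.
\end{aligned}
\end{equation}
The first line is the observation after Proposition \ref{cover}, and the second comes from the choice of $\alpha$. For the third, note that for large $P$ the tuple $y^\circ$ is congruent modulo $2q$ to one coming from an actual tower, and apply \eqref{parity}.

\medskip\noindent\textbf{Step 2: the residues of the second tower.}
Put $B=2\cdot n!\,RQ(\alpha^n-1)$, choose a prime $\beta\equiv-1\pmod B$, and put $Q'=B\beta^{nB}$. We shall follow the first tower by $B$ successive $\beta$-covers, the $j$-th with degrees $b_{0j},\dots,b_{nj}$. The resulting cone will have $c_n=F(N,b)$, where $F(N,b)$ is the coefficient of $t^n$ in
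\begin{equation}\label{final}
\Gamma(N;\beta^Bt)\prod_{i=0}^n\prod_{j=1}^B\frac{1+\beta^{B-j}b_{ij}t}{1+\beta^{B-j+1}b_{ij}t}.
\end{equation}
Let $c\equiv c_n(Y_0)\pmod{2R}$. We claim that there are integers $b_{ij}$ such that
\begin{equation}\label{local}
b_{ij}\equiv\theta_i\ (\mathrm{mod}\ R),\qquad\beta\nmid b_{ij},\qquad F(N^\circ,b)\equiv c\ (\mathrm{mod}\ Q').
\end{equation}
Since $F(N^\circ,b)$ is a polynomial in $b$ with integer coefficients, the Chinese remainder theorem allows us to treat separately each prime power $p^f$ exactly dividing $Q'$.

Suppose first that $p\mid B$, and put $x_{ij}=(-1)^jb_{ij}$. As $B$ is even and $\beta\equiv-1$, the series \eqref{final} with $N=N^\circ$ is congruent modulo $p^f$ to
$$C(t)=\sum_jC_jt^j=\gamma(t)\prod_{i,j}\frac{1+x_{ij}t}{1-x_{ij}t}.$$
Each fraction is congruent to $1$ modulo $2$, and $\gamma_n\equiv c\pmod2$. So $\Psi=(C_n-c)/2$ is a polynomial in the $x_{ij}$ with integer coefficients. If $x$ is any one of these variables, then
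\begin{equation}\label{deriv}
\frac{\partial\Psi}{\partial x}=C_{n-1}+x^2C_{n-3}+\dots+x^{n-1}C_0.
\end{equation}
In Cases I--III we solve $\Psi\equiv0\pmod{p^f}$.

\smallskip\noindent\textbf{Case I: $p\mid R$.}
Start at $b_{ij}=\theta_i$. The fractions cancel in pairs, so $C=\gamma$, and $\Psi\equiv0\pmod R$ by \eqref{gamma}. If $p$ is odd, the derivative \eqref{deriv} with respect to $x_{nB}=1$ is congruent modulo $p$ to the sum of the even coefficients of $(1+\theta t)(1+t)^{n-1}$. This sum is $2^{n-2}(1+\theta)$, which is prime to $p$. If $p=2$, the derivative with respect to $x_{0B}=0$ is congruent to $1+(n-1)\theta$, which is odd. Hensel's lemma gives a $p$-adic zero of $\Psi$ which is congruent to the starting point modulo the power of $p$ in $R$.

\smallskip\noindent\textbf{Case II: $p\mid B$, $p\nmid R$ and $p>n$.}
The $x_{ij}$ are unrestricted. For $1\leq i\leq h$ give the value $i$ to $e_i$ of the variables, where $0\leq e_i<p^f$, and set the others equal to zero. There are enough variables, since $(n+1)B\geq hp^f$. Then
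$$C(t)=\gamma(t)\exp\Big(2\sum_{j\text{ odd}}\Big(\sum_{i=1}^he_i\,i^j\Big)\frac{t^j}j\Big).$$
The numbers $1^2,\dots,h^2$ are nonzero and distinct modulo $p$. So the matrix $(i^j)$, with $1\leq i\leq h$ and $j=1,3,\dots,n$, is invertible modulo $p^f$. We can therefore choose the $e_i$ so that the exponential is congruent to $1+(c-\gamma_n)t^n$. This gives $C_n\equiv c\pmod{p^f}$.

\smallskip\noindent\textbf{Case III: $p\nmid R$ and $p\leq n$.}
This occurs only for $T=0$. Give the value $-1$ to $a$ of the variables, where $1\leq a\leq n$, and set the others equal to zero. By \eqref{gamma},
$$C(t)\equiv(1+t)^{n+1-a}(1-t)^a,\qquad C_n\equiv2(-1)^a(h-a)\pmod{2p}.$$
As $a$ varies, $(-1)^a(h-a)$ runs through the $n$ consecutive integers $1-h,\dots,h-1$. Hence $\Psi\equiv0\pmod p$ for some $a$. The polynomial $(1+t)^{n+1-a}(1-t)^a$ vanishes at $t=\pm1$, so its even coefficients, including the leading one $(-1)^a$, add up to zero. Thus \eqref{deriv} at a variable equal to $-1$ is congruent to $-(-1)^a$, and Hensel's lemma applies.

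\smallskip\noindent\textbf{Case IV: $p=\beta$.}
Modulo $\beta$, the polynomial $F(N^\circ,b)$ is the $n$-th elementary symmetric function of $b_{0B},\dots,b_{nB}$. Put $b_{ij}=1$ for $j<B$. Put $b_{1B}=\dots=b_{nB}=\epsilon$, where $\epsilon=\pm1$ is chosen with $\epsilon\not\equiv c\pmod\beta$. Then $F\equiv\epsilon+nb_{0B}$. Since $\beta>n$, the congruence $F\equiv c$ has a simple nonzero root $b_{0B}$ modulo $\beta$, and it lifts by Hensel's lemma. This proves \eqref{local}.

\medskip\noindent\textbf{Step 3: the sizes of the degrees.}
There are finitely many classes modulo $Q'$, so we may fix the class of $c$ and let $c\to-\infty$ within it. Fix classes of the $b_{ij}$ modulo $Q'$ satisfying \eqref{local}, and fix $\xi\in\Omega$. Put $\mu_j=(8\alpha)^{A+1}(8\beta)^j$, and let $b_{ij}$ be the least integer in its class which exceeds $\mu_jP$. For large $P$ the second tower then exists. Indeed, the first tower ends with height at most $\frac12\mu_1P$, and the $j$-th $\beta$-cover has height at most $4\beta\mu_jP=\frac12\mu_{j+1}P$.

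If $N_j=\xi_jP^j+O(1)$ for all $j$, then \eqref{final} gives
\begin{equation}\label{lead}
F(N,b)=F_\infty P^n+O(P^{n-1})
\end{equation}
for a constant $F_\infty$. Since $\xi$ is the vector of power sums of positive real numbers, $F_\infty$ is the coefficient of $t^n$ in a product of fractions $(1+xt)/(1+x't)$ with $0<x<x'$. After the substitution $t\mapsto-t$, each of these fractions has only positive coefficients. As $n$ is odd, $F_\infty<0$.

Define $P$ by $F_\infty P^n=c$. For $j<n$ choose integers
$$N_j\equiv N_j^\circ\pmod{n!\,Q'},\qquad N_j=\xi_jP^j+O(1).$$
The variable $N_n$ enters $F$ only through the term $\kappa N_n$, where $\kappa=(1-\alpha^n)\beta^{nB}/n$. So there is a unique rational number $N_n$ with $F(N,b)=c$. By \eqref{local} and the choice of $N_1,\dots,N_{n-1}$,
$$\kappa(N_n-N_n^\circ)=c-F(N_1,\dots,N_{n-1},N_n^\circ,b)\in Q'\Z.$$
Since $Q'/\kappa$ is an integer multiple of $Q$, we get $N\in N^\circ+Q\Z^n$. By \eqref{lead},
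$$\kappa(N_n-\xi_nP^n)=c-F(N_1,\dots,N_{n-1},\xi_nP^n,b)=O(P^{n-1}).$$
So $(N_j/P^j)_j$ tends to $\xi$, and it lies in $\Omega$ when $-c$ is large.

Lemma \ref{HK} now gives degrees $a_{ij}$ satisfying \eqref{aij} with $\sigma(y)=N$. The cone $Y$ at the top of the two towers has $c_n(Y)=c$. Finally, an $\alpha$-cover with degrees $b_i$ replaces $c_1$ by $\alpha c_1-(\alpha-1)\sum_i b_i$. For large $P$ this is negative after the first cover, and it stays negative under all later covers. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\medskip
When $T$ has odd order, the links can be identified up to a homotopy sphere. Write $\langle a/r\rangle$ for the form $(x,y)\mapsto axy/r$ on $\Z/r$, with values in $\Q/\Z$.

\begin{corollary}
Let $M^{2n+1}$ be a closed $(n-1)$-connected manifold which bounds a parallelizable manifold. Suppose that the torsion $T=\bigoplus_j\Z/m_j$ of $H_n(M,\Z)$ has odd order, and that the linking form is $\bigoplus_j\langle a/m_j\rangle$ for one integer $a$ prime to $|T|$; the last condition is automatic if $T$ is cyclic. If $b_n(M)$ is large enough in terms of $n$ and $T$, then $M$ is homeomorphic to a Lorentzian Sasaki-Einstein manifold if and only if $b_n(M)$ is even.
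\end{corollary}

\begin{proof}
Evenness is necessary, as before. Let $L$ be a link constructed above with the homology of $M$. We first compute its linking form when $T\neq0$.

By \eqref{top}, integration maps $H^{2n}(\cB)$ into $\frac1R\Z$ with finite kernel, and it sends $e^n$ to $1/R$. Hence $H^{n+1}(\cB)=\Z e^h\oplus T'$, where $T'$ is the torsion subgroup. The group $T'$ maps isomorphically onto the torsion of $H^{n+1}(L)$, and it injects into $\bigoplus_i\Z/r_i$.

Remove from $L\times D^2$ invariant neighborhoods of the nonfree orbits of the diagonal circle action, and divide by this action. The result is a cobordism $W$, with a map to $\cB$, between $L$ and lens spaces of orders $r_i$. By Definition \ref{adm}(c) these have weights $(1,\theta,1,\dots,1)$. Their linking forms in the generator $e^h$ are therefore $\pm\langle\theta'/r_i\rangle$, with a common sign, where $\theta\theta'\equiv1\pmod R$. A torsion class of $W$ is the Bockstein of a class in $H^n(W,\Q/\Z)$. So on $\partial W$ it links trivially with every torsion class which extends over $W$. It follows that
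$$\mathrm{lk}_L(x,y)=\pm\theta'\sum_i\frac{x_iy_i}{r_i}\qquad\text{for }x\in T',\ y\in H^{n+1}(\cB).$$
Taking $y=e^h$, which vanishes on $L$, and comparing orders, we see that $T'$ is the subgroup $\sum_ix_i/r_i=0$. Let $g_j$ be the generator of the summand $\Z/m_j$. The elements $g_j-(m/m_j)g_{s+1}$, $1\leq j\leq s$, form a basis of $T'$. Since $m_s^2\mid m$ and $\theta\equiv\ell\pmod{m_s}$, the linking form of $L$ is isomorphic to $\pm\bigoplus_j\langle\ell/m_j\rangle$.

If $3\mid m_s$, orient $M$ so that $a\equiv1\pmod3$. For $p\geq5$ every square class of units modulo $p$ has an element other than $-1$. So by Dirichlet's theorem we can choose $\ell$ in \eqref{ell} such that $a\ell$ is a square modulo $m_s$. Only finitely many $\ell$ are needed for a given $T$. With this choice and a suitable orientation, $L$ and $M$ have isomorphic linking forms.

After framed surgery both manifolds bound $n$-connected parallelizable manifolds. These are handlebodies, and they are determined by their intersection forms, which are even \cite{Wa}. The radicals of the two forms have the same rank $b_n(M)$. The nondegenerate quotients have isomorphic discriminant quadratic forms, because $|T|$ is odd. They therefore become isomorphic after adding even unimodular forms \cite[Theorem 1.3.1]{Ni}. Adding such a form changes the boundary by connected sum with a homotopy sphere. Hence $L$ is diffeomorphic to $M\#\Sigma$ for a homotopy sphere $\Sigma$.
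\end{proof}

The regular case of Theorem \ref{main} is a statement about projective manifolds. Schreieder's constructions \cite{Sch} prescribe a large range of Betti numbers outside the middle degree. Here it is the middle one which is prescribed.

\begin{corollary}
Let $n\geq3$ be odd. Every sufficiently large even integer is the $n$-th Betti number of a simply connected smooth projective $n$-fold with ample canonical bundle whose other Betti numbers are those of $\C\PP^n$. In particular, all but finitely many pairs $(b_2,b_3)$ with $b_2\geq1$ and $b_3\geq0$ even occur for simply connected smooth projective threefolds.
\end{corollary}

\begin{proof}
Take $\cZ=L/S^1$ in the case $T=0$. Its Betti numbers were computed in Proposition \ref{homology}, and its canonical bundle is ample because $c_1(Y)<0$. For $n=3$ this covers $b_2=1$. The pairs with $b_2\geq2$ are obtained by blowing up $\C\PP^3$ along a smooth curve of genus $b_3/2$ and at $b_2-2$ points.
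\end{proof}

\end{document}
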